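\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\title{Aggregation equations without diffusion:\\ mixing alone prevents blowup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study the aggregation equation on $\T^d$, $d\ge2$, in a prescribed incompressible flow and with no diffusion. We prove that one explicit time-periodic Lipschitz flow, run fast enough, prevents blowup for every kernel that is less singular than the Newton kernel by a power, and for every bounded datum with some fractional regularity. The density stays bounded and converges weakly to its mean at a stretched exponential rate. The same holds for a smooth flow with uniformly bounded gradient. The condition on the kernel is sharp: from the Newtonian singularity onwards, no flow of any strength prevents blowup. In the suppression theorems of Kiselev and Xu, of Hopf and Rodrigo, and of their successors, the flow enhances a dissipation that is already present. The mechanism found here is a nonlinear inviscid damping of the attraction field. Its main ingredient is a mixing estimate for compressible, time-dependent perturbations of alternating sawtooth shears, which holds even though such perturbations can destroy the invariant cones of the flow.
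\end{abstract}

\section{Introduction}\label{sec:intro}

How much diffusion does a fluid flow need in order to stop a self-attracting density from collapsing? The question concerns the equation
\begin{equation}\label{eq:general}
\partial_t\rho+A\,U(At,z)\cdot\nabla\rho=-\nu\Lambda^\gamma\rho+\nabla\cdot(\rho\,\nabla K*\rho)\quad\text{in }(0,\infty)\times\T^d,
\end{equation}
where $\T^d=\R^d/\Z^d$, $d\ge2$, $\Lambda=(-\triangle)^{1/2}$, the field $U$ is prescribed and divergence-free, and $A$ is the speed at which it is run. The model kernels, taken from Hopf and Rodrigo~\cite{HR}, are smooth away from the origin and satisfy
\begin{equation}\label{eq:model}
\nabla K(z)=\frac{z}{|z|^{2+a}}\quad\text{for }0<|z|\le r_0<\tfrac14 .
\end{equation}
We allow $-2<a<d-1$. The value $a=d-2$ is the Newtonian singularity of the Keller-Segel model. This paper treats the case $\nu=0$, that is,
\begin{equation}\label{eq:main}
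\partial_t\rho+A\,U(At,z)\cdot\nabla\rho=\nabla\cdot(\rho\,\nabla K*\rho),\qquad\rho(0)=\rho_0 .
\end{equation}
Two basic features of~\eqref{eq:main} set the stage.

\paragraph{Conserved mean and blowup.}
Solutions keep their sign and their mean $\bar\rho=\int\rho_0$. For every kernel~\eqref{eq:model} there are smooth non-negative data whose solutions break down in finite time when $A=0$, and also when $U$ and $A$ are fixed before the datum (Appendix~\ref{app:blowup}). As in the diffusive theory, the speed $A$ must therefore be allowed to depend on the size of $\rho_0$.

\paragraph{Scaling.}
On $\R^d$, with the homogeneous kernel, the attraction term is compatible with the scaling $\rho\mapsto\lambda^{d-2-a}\rho(t,\lambda z)$. A bounded structure of width $r$ thus contracts under its own attraction at a rate of order $r^{d-2-a}$. If $a<d-2$, this rate is small on fine scales. A flow which drives the density to ever finer scales might then switch the attraction off without removing any oscillation. If $a\ge d-2$, nothing is gained on fine scales.

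\paragraph{Background and results.}
Kiselev and Xu~\cite{KX} showed that the relaxation enhancing flows of Constantin, Kiselev, Ryzhik and Zlato\v s~\cite{CKRZ} prevent blowup in the Keller-Segel model for $d=2,3$. Hopf and Rodrigo~\cite{HR} extended this to all dimensions and asked how weak the diffusion may be. For $\nu=1$ they proved suppression when $\gamma>\max\{2+a-\frac d2,1\}$. Shi and Wang~\cite{SW} reached every $\gamma\in(0,2)$ for $0\le a\le d-2$, and Shi~\cite{Shi} treated $d-2<a<d-1$ with $a+2-d<\gamma<2$ and $d>2$. Suppression has also been obtained with shear flows~\cite{BH}, flows of small dissipation time~\cite{IXZ} and buoyancy-driven flows~\cite{HKY}. For related effects of transport noise see~\cite{FGL,GGM}. All these works rely on $\nu>0$: the flow creates gradients, and diffusion turns them into a strong bound on the density. With $\nu=0$ an incompressible flow leaves every $L^p$ norm unchanged, and this route is closed.

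We show that below the Newtonian singularity no diffusion is needed. Our main result, Theorem~\ref{thm:main}, provides an explicit time-periodic Lipschitz field $U$, depending only on $d$, with the following property. If $a<d-2$, if $\rho_0$ is, for instance, H\"older continuous, and if $A$ is at least a constant times the norm of $\rho_0$, then the solution of~\eqref{eq:main} is global and
\[
\|\rho(t)\|_{L^\infty}\le e^{C/A}\|\rho_0\|_{L^\infty},\qquad
\Big|\int(\rho(t)-\bar\rho)\,g\Big|\le Ce^{-(At)^\kappa}\|g\|_{C^1}
\]
for some $\kappa>0$. The same is true for a $C^\infty$ field with uniformly bounded gradient, and in that case smooth data give global smooth solutions. For non-constant data and large $A$ the density stays away from $\bar\rho$ in $L^1$. Proposition~\ref{prop:blowup} shows that for $a\ge d-2$ no flow helps. Hence, within the family~\eqref{eq:model},
\begin{center}
\emph{mixing prevents blowup without diffusion if and only if $a<d-2$.}
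\end{center}
To our knowledge this is the first result in which a flow suppresses aggregative blowup on a compact domain in the absence of dissipation. Unlike the flows in~\cite{HR}, ours depend on time.

The decay of $\nabla K*\rho$ is analogous to Landau damping~\cite{MV}. The closest results of this kind are those of Bahsoun, Liverani and S\'elley~\cite{BLS} on weakly coupled Anosov diffeomorphisms, and of Chaubet, Han-Kwan and Rivi\`ere~\cite{CHR} on Vlasov equations over Anosov geodesic flows. There the interaction is regular, so blowup is not an issue, and the uniform hyperbolicity of the background survives perturbation. We have neither advantage. Our flow is a $d$-dimensional version of the alternating sawtooth shear, which Elgindi, Liss and Mattingly~\cite{ELM} proved to be exponentially mixing on $\T^2$. It is hyperbolic only because the corners of the sawtooth are exactly sharp. An arbitrarily small drift carries particles across the corners, rounds them off, and produces tangencies between stable and unstable directions. Theorem~\ref{thm:linear} shows that the error caused by these particles is superlinear in the drift. This estimate is the core of the paper.

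\medskip
We close the introduction with our standing assumptions and notation.

\paragraph{Assumptions on \texorpdfstring{$K$}{K}.}
Except in Appendix~\ref{app:blowup}, we assume only that $K\in C^3(\T^d\setminus\{0\})$ and that for some $\beta\in(0,1)$
\begin{equation}\label{eq:K}
|\nabla^jK(z)|\le C_K|z|^{2-d+\beta-j},\qquad j=1,2,3 .
\end{equation}
This includes~\eqref{eq:model} for every $a<d-2$. No sign is imposed on $K$ or on $\rho_0$.

\paragraph{Notations.}
For $q\in(0,1)$ we use the H\"older spaces $C^q$ and $C^{1,q}$, the weak norm
\[
\|f\|_{-q}=\sup\Big\{\int fg:\ \|g\|_{C^q}\le1\Big\},
\]
and the Besov space $B^q=B^q_{1,\infty}$, with norm
\[
\|f\|_{B^q}=\|f\|_{L^1}+\sup_{0<r\le1}r^{-d-q}\iint_{|z-z'|<r}|f(z)-f(z')|\,dz\,dz' .
\]
It contains $C^q$ and $BV$. We write $z=(z_0,\dots,z_{d-1})$ and denote the unit vectors by $\mathbf e_i$, with indices taken modulo $d$. Given $p\in(1,2]$, the quantity $\|v\|_\Sigma$ is the largest $L^p$ norm of $v$ on the $2d$ hyperplanes $\{z_i=0\}$, $\{z_i=\frac12\}$. The constants $c,C>0$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on the dimension, the kernel, the flow $U$ and the fixed exponents. They may change from line to line.

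\paragraph{Outline.}
Section~\ref{sec:aux} contains estimates for the kernel, and Section~\ref{sec:apriori} the local theory. In Section~\ref{sec:suppression} we define the flows, state the linear mixing estimate and deduce the main theorem from it. Appendix~\ref{app:blowup} contains the blowup results. The mixing estimate is proved in Appendices~\ref{app:memory} and~\ref{app:folds}.

\section{Auxiliary tools}\label{sec:aux}

The first lemma follows from the definition of $B^q$ and a change of variables.

\begin{lemma}[Properties of $B^q$]\label{l:besov}
If $f_r$ is obtained by averaging $f$ over the dyadic cubes of side $r$, then $\|f-f_r\|_{L^1}\lesssim r^q\|f\|_{B^q}$. If $X$ and $X^{-1}$ are Lipschitz maps of $\T^d$ with constant $M\ge1$, then $\|(hf)\circ X\|_{B^q}\lesssim M^{3d+1}\|h\|_{C^q}\|f\|_{B^q}$.
\end{lemma}

The next lemma expresses the gain on fine scales. It is important that~\eqref{eq:kernel2} is linear in the weak norm.

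\begin{lemma}[Kernel estimates]\label{l:kernel}
Let $0<q\le\frac\beta3$, $1-\frac1p=\frac{\beta}{3d}$ and $\theta=\frac{\beta}{3(d+1)}$. For $f\in L^\infty$ and $v=\nabla K*f$,
\begin{align}
\|v\|_{C^{1,q}}&\lesssim\|f\|_{L^\infty}^{1-\theta}\|f\|_{-q}^\theta\lesssim\|f\|_{L^\infty},\label{eq:kernel1}\\
\|v\|_\Sigma+\|\dv v\|_{B^q}&\lesssim\|f\|_{-q}.\label{eq:kernel2}
\end{align}
Moreover, $f\mapsto\nabla v$ gains $q$ derivatives in the H\"older-Zygmund scale.
\end{lemma}

\begin{proof}
Decompose $\nabla K=\sum_{j\ge0}k_j$ dyadically. With $\lambda=2^{-j}$, the function $k_j$ is supported in $\{|z|\lesssim\lambda\}$ and $|\nabla^lk_j|\lesssim\lambda^{1-d+\beta-l}$ for $l=0,1,2$. The function $v_j=k_j*f$ satisfies
\[
\|v_j\|_{C^1}\lesssim\min\big\{\lambda^\beta\|f\|_{L^\infty},\ \lambda^{-d}\|f\|_{-q}\big\},\qquad\|v_j\|_{C^2}\lesssim\lambda^{\beta-1}\|f\|_{L^\infty}.
\]
Interpolation gives $\|v_j\|_{C^{1,q}}\lesssim\lambda^{\beta-q-\theta(d+\beta)}\|f\|_{L^\infty}^{1-\theta}\|f\|_{-q}^\theta$. The exponent of $\lambda$ is at least $\beta/3$, so~\eqref{eq:kernel1} follows by summation. The bounds involving $\|f\|_{L^\infty}$ also hold with a H\"older norm in place of the supremum norm on both sides, which gives the last assertion.

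We prove~\eqref{eq:kernel2} by duality. Let $h$ have norm one in $L^{p'}(\Sigma)$, where $\Sigma$ is a coordinate hyperplane. Then $\int_\Sigma h\cdot v_j=\int fg$, where by H\"older's inequality
\[
\|g\|_{L^\infty}+\lambda\|\nabla g\|_{L^\infty}\lesssim\lambda^{\beta-(d-1)/p'}\le\lambda^{2\beta/3}.
\]
Hence $\|g\|_{C^q}\lesssim\lambda^{\beta/3}$. Next let $h$ be a function on $\T^d$ with $|h|\le1$. Then $\int h\dv v_j=\int fg$ with $\|g\|_{L^\infty}+\lambda\|\nabla g\|_{L^\infty}\lesssim\lambda^\beta$. Hence $\|g\|_{C^q}\lesssim\lambda^{\beta-q}$ and $\|g(\cdot+\zeta)-g\|_{C^q}\lesssim|\zeta|^q\lambda^{\beta-2q}$. These bound $\dv v_j$ and its increments in $L^1$. All the powers of $\lambda$ are summable.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

After a rescaling of time and amplitude, \eqref{eq:main} takes the form
\begin{equation}\label{eq:scaled}
\partial_t\rho+\nabla\cdot\big(\rho\,(U+v)\big)=0,\qquad v=-\varepsilon\nabla K*\rho=-\varepsilon\nabla K*(\rho-\bar\rho).
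\end{equation}
In this section $0<\varepsilon\le1$, $q\le\beta/3$, and $U\in L^\infty(0,\infty;W^{1,\infty})$ is any divergence-free field. A \emph{solution} is a weakly continuous distributional solution that is bounded on compact time intervals. By~\eqref{eq:kernel1} its velocity is Lipschitz. If $X_{s,t}$ denotes the flow of $U+v$, it follows that $\rho(t)$ is the push-forward of $\rho(s)$ by $X_{s,t}$, that is,
\begin{equation}\label{eq:lagrange}
\rho(t,X_{s,t}z)=\rho(s,z)\exp\Big(-\int_s^t\dv v(t',X_{s,t'}z)\,dt'\Big).
\end{equation}

\subsection{A blowup criterion}

The following result is standard; compare~\cite{BLR}.

\begin{theorem}[$L^\infty$ criterion]\label{thm:lwp}
For $\rho_0\in L^\infty$, problem~\eqref{eq:scaled} has a unique maximal solution, defined on $[0,T^*)$. If $T^*<\infty$, then $\|\rho(t)\|_{L^\infty}$ is unbounded. If $\rho_0$ is Lipschitz, so is $\rho(t)$. If $U$ and $\rho_0$ are smooth, so is $\rho$.
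\end{theorem}

\begin{proof}
For a continuous field $v$ that is Lipschitz in space, let $X^v$ be the flow of $U+v$ and $\rho^v$ the push-forward of $\rho_0$. By~\eqref{eq:kernel1}, the map $v\mapsto-\varepsilon\nabla K*\rho^v$ preserves the set $\{\sup_t\|v\|_{W^{1,\infty}}\le C\|\rho_0\|_{L^\infty}\}$ on a time interval determined by $\|\rho_0\|_{L^\infty}$. From~\eqref{eq:K} we have
\[
|\nabla K(z)-\nabla K(z')|\lesssim|z-z'|\big(|z|^{\beta-d}+|z'|^{\beta-d}\big).
\]
Therefore $\|\nabla K*(\rho^v-\rho^{v'})\|_{L^\infty}\lesssim\|\rho_0\|_{L^\infty}\|X^v-X^{v'}\|_{L^\infty}$ on this interval, and the map is a contraction in the supremum norm for short times. This gives existence, uniqueness and the criterion. By Lemma~\ref{l:kernel}, $\nabla v$ has $q$ more derivatives than $\rho$. Formula~\eqref{eq:lagrange} thus improves the regularity of $\rho$ in steps of $q$, as far as the regularity of $U$ and $\rho_0$ permits.
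\end{proof}

\subsection{Control of small scales}

\begin{lemma}[Growth and Duhamel formula]\label{l:duhamel}
Let $\rho$ solve~\eqref{eq:scaled} with $\|v\|_{C^{1,q}}\le1$ on $[0,t]$, and put $f=\rho-\bar\rho$. Then
\begin{equation}\label{eq:growth}
\|f(t)\|_{B^q}\le Ce^{\Gamma t}\|\rho_0\|_{B^q},
\end{equation}
where $\Gamma>0$ depends only on $U$ and $d$. For $0\le t_0\le t$ and continuous $g$,
\begin{equation}\label{eq:duhamel}
\int f(t)\,g=\int f(t_0)\;g\circ X_{t_0,t}-\bar\rho\int_{t_0}^t\!\int\dv v(s)\;g\circ X_{s,t}\,dz\,ds .
\end{equation}
\end{lemma}

\begin{proof}
The Lipschitz constants of $X_{0,t}^{\pm1}$ and the $C^q$ norm of the exponential factor in~\eqref{eq:lagrange} are at most $Ce^{Ct}$. So~\eqref{eq:growth} follows from Lemma~\ref{l:besov}. For~\eqref{eq:duhamel}, combine $\int\rho(t)g=\int\rho(t_0)\,g\circ X_{t_0,t}$ with Liouville's formula in the form $\frac{d}{ds}\int g\circ X_{s,t}=\int\dv v(s)\,g\circ X_{s,t}$.
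\end{proof}

\section{Prevention of blowup}\label{sec:suppression}

Fix $N\ge200^{d-1}$ and let $\varphi(x)=\operatorname{dist}(x,\Z)$. The \emph{sawtooth flow} is the divergence-free Lipschitz field
\begin{equation}\label{eq:u}
u(t,z)=N\varphi(z_n)\,\mathbf e_{n+1}\qquad\text{for }t\in[n,n+1),\ n=0,1,2,\dots
\end{equation}
It has period $d$ in time. During the $n$-th step, the hyperplanes $\{z_n\in\frac12\Z\}$ are called the \emph{folds}.

\begin{definition}\label{def:flow}
A divergence-free field $U\in L^\infty(0,\infty;W^{1,\infty}(\T^d))$ is \emph{of sawtooth type} if $\int_t^\infty\|U-u\|_{L^\infty}\,ds\le Ce^{-t^2}$ for all $t\ge0$.
\end{definition}

The field $u$ itself is of sawtooth type. A $C^\infty$ example with $|\nabla U|\le N$ is obtained as follows. In the $n$-th step, mollify $\varphi$ at scale $e^{-(n+2)^2}$, and switch the shear on and off smoothly over time intervals of the same length.

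The nonlinear result rests on the following linear estimate, which is proved in Appendices~\ref{app:memory} and~\ref{app:folds}.

\begin{theorem}[Mixing under perturbation]\label{thm:linear}
Let $q\in(0,1)$ and $p\in(1,2]$. There are $\delta_0,c\in(0,1)$ and $C$ with the following property. Let $n\ge0$ and $T\ge1$ be integers, and let $v$ be a continuous vector field on $[n,n+T]\times\T^d$ such that
\[
\sup_t\|v(t)\|_{C^{1,q}}\le\delta\le\delta_0,\qquad\sup_t\|v(t)\|_\Sigma\le m,\qquad\int_n^{n+T}\|\dv v\|_{L^\infty}\,dt\le1 .
\]
Let $\Psi$ be the flow map of $u+v$ from time $n$ to time $n+T$. Then for all $f\in L^\infty\cap B^q$ with zero mean and all $g$ with $\|g\|_{C^q}\le1$,
\begin{align}
\Big|\int f\;g\circ\Psi\Big|&\le Ce^{-c\sqrt T}\|f\|_{B^q}+CTm\|f\|_{L^\infty},\label{eq:lin1}\\
\Big|\int f\;g\circ\Psi\Big|&\le Ce^{-cT}\|f\|_{B^q}+C\big(T^2m\,\delta^c+e^{-cT^{1/4}}\big)\|f\|_{L^\infty}.\label{eq:lin2}
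\end{align}
\end{theorem}

We can now state the main result.

\begin{theorem}[Prevention of blowup without diffusion]\label{thm:main}
Let $d\ge2$ and let $U$ be of sawtooth type. Let $K$ satisfy~\eqref{eq:K}, let $\alpha\in(0,1)$, and put $q=\min\{\alpha,\beta/3\}$. There are $C_0,\kappa>0$, depending only on $U$, $K$ and $\alpha$, such that the following holds. If $\rho_0\in L^\infty\cap B^\alpha$ and
\[
A\ge C_0R,\qquad R:=\|\rho_0\|_{L^\infty}+\|\rho_0\|_{B^\alpha}>0,
\]
then the solution of~\eqref{eq:main} is global, and for all $t\ge0$
\begin{align}
\|\rho(t)\|_{L^\infty}&\le e^{C_0R/A}\|\rho_0\|_{L^\infty},\label{eq:m1}\\
\|\rho(t)-\bar\rho\|_{-q}&\le C_0R\,e^{-(At)^\kappa},\label{eq:m2}\\
\|\rho(t)-\bar\rho\|_{L^1}&\ge\|\rho_0-\bar\rho\|_{L^1}-C_0R^2/A.\label{eq:m3}
\end{align}
The solution is Lipschitz in space if $\rho_0$ is, and smooth if $U$ and $\rho_0$ are.
\end{theorem}

\noindent The proof is a feedback argument. A well-mixed density generates a small drift $v$. If $\|\dv v\|_{L^\infty}$ is integrable in time, the density stays bounded. It remains to show that the perturbed flow keeps mixing. The particles pushed across a fold during a time $T$ have mass of order $Tm$, and $m$ is of order $\varepsilon\|\rho-\bar\rho\|_{-q}$. Discarding these particles gives~\eqref{eq:lin1}, but the resulting error is too large once $T>1/\varepsilon$. The extra factor $\delta^c$ in~\eqref{eq:lin2} absorbs every power of $T$. Since the fold error decays only as fast as $v$ did at the start of the time window, we restart the estimate at a fixed fraction of the current time.

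\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $\rho(t/A)/R$ solves~\eqref{eq:scaled} with $\varepsilon=R/A$. We may thus work with~\eqref{eq:scaled} and assume $\|\rho_0\|_{L^\infty}+\|\rho_0\|_{B^q}\le1$. Put $f=\rho-\bar\rho$. We fix the parameters in the following order.
\begin{itemize}
\item $p$ and $\theta$ are as in Lemma~\ref{l:kernel}, $\delta_0$ and $c$ as in Theorem~\ref{thm:linear}, and $\Gamma$ as in~\eqref{eq:growth}.
\item $\lambda\in(0,\frac14)$ satisfies $\Gamma\lambda\le c/4$.
\item $\kappa\in(0,\frac14)$ is so small that $(1+c\theta)\lambda^\kappa>1$. The weight $\omega(t)=e^{-t^\kappa}$ then obeys
\begin{equation}\label{eq:weight}
t^2\,\omega(\lambda t)^{1+c\theta}\lesssim\omega(t),\qquad\omega(s)\le\omega(t)\,e^{(t-s)^\kappa}\quad(0\le s\le t).
\end{equation}
\item $B>2$ is chosen below, and $\varepsilon$ is small depending on $B$.
\end{itemize}
Let $t_*\le T^*$ be maximal such that
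\begin{equation}\label{eq:boot}
\|f(t)\|_{-q}\le B\omega(t)\quad\text{and}\quad\int_0^t\|\dv v\|_{L^\infty}\,ds\le1\qquad\text{for }t<t_* .
\end{equation}
Both left-hand sides are continuous in $t$, and $t_*>0$. By~\eqref{eq:lagrange}, $\|f\|_{L^\infty}\le4$ on $[0,t_*)$. For small $\varepsilon$, Lemma~\ref{l:kernel} then gives on $[0,t_*)$
\begin{equation}\label{eq:vbounds}
\|v\|_{C^{1,q}}\le\delta_0\,\omega^\theta,\qquad\|v\|_\Sigma+\|\dv v\|_{B^q}\le\omega,\qquad\int_0^{t_*}\|\dv v\|_{L^\infty}\,ds\le C(B)\varepsilon\le\tfrac12 .
\end{equation}
We claim that $\|f(t)\|_{-q}\le C_1\omega(t)$ for $t<t_*$, with $C_1$ independent of $B$ and $\varepsilon$. For $t\le8$ this follows from $\|f\|_{L^1}\le2$. Let $t>8$ and $\|g\|_{C^q}\le1$, and apply~\eqref{eq:duhamel} with $t_0=\lceil\lambda t\rceil$.

Let $\Psi_{s,t}$ be the flow of $u+v$, with the same field $v$. By Definition~\ref{def:flow} and Gronwall's inequality, $|X_{s,t}-\Psi_{s,t}|\lesssim e^{Ct-\lambda^2t^2}$ for $s\in[t_0,t]$. Replacing $X$ by $\Psi$ in~\eqref{eq:duhamel} therefore costs $O(\omega(t))$. The function $g\circ\Psi_{\lfloor t\rfloor,t}$ is bounded in $C^q$. So we may apply Theorem~\ref{thm:linear} on intervals with integer endpoints in $[t_0,\lfloor t\rfloor]$, with
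\[
\delta=\delta_0\,\omega(\lambda t)^\theta,\qquad m=\omega(\lambda t).
\]

\noindent\textbf{The first term of~\eqref{eq:duhamel}.}
Here $T=\lfloor t\rfloor-t_0\ge t/2$. By~\eqref{eq:lin2}, \eqref{eq:growth} and~\eqref{eq:weight}, this term is at most a constant times
\[
e^{-ct/2+\Gamma\lambda t}+t^2\omega(\lambda t)^{1+c\theta}+e^{-c(t/2)^{1/4}}\lesssim\omega(t).
\]

\noindent\textbf{The second term of~\eqref{eq:duhamel}.}
The times $s>t-2$ contribute $O(\omega(t))$, since $\|\dv v(s)\|_{L^1}\le\omega(s)$. For $s\le t-2$, let $h_s$ be the push-forward of $\dv v(s)$ by $\Psi_{s,\lceil s\rceil}$. It has zero mean. By~\eqref{eq:vbounds} and Lemma~\ref{l:besov}, $\|h_s\|_{B^q}\lesssim\omega(s)$ and $\|h_s\|_{L^\infty}\lesssim\omega(s)^\theta$. We apply~\eqref{eq:lin1} to $h_s$ on $[\lceil s\rceil,\lfloor t\rfloor]$. The times $s\le t-2$ then contribute at most a constant times
\[
\int_{t_0}^t\Big(e^{-c\sqrt{t-s}}\,\omega(s)+t\,\omega(\lambda t)^{1+\theta}\Big)\,ds\lesssim\omega(t),
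\]
where we used~\eqref{eq:weight} and $\kappa<\frac12$. This proves the claim.

Choose $B=2C_1+3$. Both inequalities in~\eqref{eq:boot} are then strictly improved, so $t_*=T^*$. As $\rho$ is bounded on $[0,T^*)$, Theorem~\ref{thm:lwp} gives $T^*=\infty$ and the regularity statements. Estimate~\eqref{eq:m2} is contained in~\eqref{eq:boot}. Estimate~\eqref{eq:m1} follows from~\eqref{eq:lagrange} and the last bound in~\eqref{eq:vbounds}. That bound also gives $\det DX_{0,t}=1+O(\varepsilon)$. Hence
\[
\|f(t)\|_{L^1}=\int|\rho_0-\bar\rho\det DX_{0,t}|\ge\|f(0)\|_{L^1}-C\varepsilon,
\]
which is~\eqref{eq:m3} in the rescaled variables.
\end{proof}

\begin{remarks*}$ $
\begin{enumerate}[(i)]
\item The linear dependence of the threshold on $R$ is dictated by the invariance of~\eqref{eq:main} under $(\rho,A,t)\mapsto(\lambda\rho,\lambda A,t/\lambda)$.
\item The gradient structure was not used. The proof applies to any vector kernel with zero mean that obeys the bounds imposed on $\nabla K$ in~\eqref{eq:K}.
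\item We do not know whether a steady flow, or a flow that is both smooth and time-periodic, has the property in Theorem~\ref{thm:main}. We have not addressed uniformity in~\eqref{eq:general} as $\nu\to0$, and our exponent $\kappa$ is not claimed to be optimal.
\end{enumerate}
\end{remarks*}

\appendix

\section{Blowup}\label{app:blowup}

Here we prove that neither the restriction on the kernel nor the dependence of $A$ on the datum can be removed. Both arguments are classical when there is no flow; see~\cite{BLL} for the Newtonian case of (i) and~\cite{BCL} for (ii). We write $W$ for the field $AU(At,\cdot)$.

\begin{proposition}\label{prop:blowup}
Let $K$ be a kernel of the form~\eqref{eq:model}. Let $W$ be bounded, divergence-free and Lipschitz in space with constant $M_W$, and let $\rho_0\ge0$.
\begin{enumerate}[(i)]
\item Let $d-2\le a<d-1$. There is $C_*$, depending only on $K$ and $d$, such that if $\max\rho_0>C_*\bar\rho$, then~\eqref{eq:main} has no Lipschitz solution on the time interval $[0,C_*/\max\rho_0]$.
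\item Let $-2<a<d-2$. If the support of $\rho_0$ has diameter $\ell_0<r_0$ and $\bar\rho>M_W\ell_0^{2+a}$, then the solution blows up in finite time.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For Lipschitz $\rho$, integration by parts gives
\[
\dv(\nabla K*\rho)(z)=\int_{\zeta\ne0}\triangle K(\zeta)\big(\rho(z-\zeta)-\rho(z)\big)\,d\zeta .
\]
The integral converges absolutely because $a<d-1$. Let $z$ be a point where $\rho(t)$ attains its maximum $M(t)$. For $0<|\zeta|<r_0$ we have $\triangle K=(d-2-a)|\zeta|^{-2-a}\le0$, so this region contributes a non-negative amount. By the divergence theorem, $\int_{|\zeta|>r_0}\triangle K=-c_K$ with $c_K=|\mathbb S^{d-1}|r_0^{d-2-a}$. Hence $\dv(\nabla K*\rho)(z)\ge c_KM-C\bar\rho$. Following the trajectory through $z$, we find that the lower right derivative of $M$ is at least $M(c_KM-C\bar\rho)$. If $M(0)>2C\bar\rho/c_K$, this is at least $c_KM^2/2$, and $M$ cannot stay finite up to time $2/(c_KM(0))$.

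(ii) Let $\ell(t)$ be the diameter of the support. Suppose that $\ell<r_0$, let $z,z'$ be points of the support at distance $\ell$, and put $\mathbf n=(z-z')/\ell$. For $\zeta$ in the support, the numbers $(z-\zeta)\cdot\mathbf n$ and $(\zeta-z')\cdot\mathbf n$ are non-negative and add up to $\ell$. Also $|z-\zeta|,|z'-\zeta|\le\ell$. Therefore $\ell'\le M_W\ell-\bar\rho\,\ell^{-1-a}$ almost everywhere. Under the hypothesis, $\ell^{2+a}$ decreases at a rate bounded away from zero. A bounded density of mass $\bar\rho$ cannot follow this for all time.
\end{proof}

\section{Transport with frozen branches}\label{app:memory}

In this appendix and the next, $v$ is as in Theorem~\ref{thm:linear}. By the cyclic symmetry of~\eqref{eq:u} we may take the time interval to be $[0,T]$. The constant $\delta_0$ is small depending on $N$, $d$ and $q$.

We first study a modified dynamics, in which each particle keeps, for a whole step, the affine branch of $\varphi$ on which it started. This dynamics is uniformly hyperbolic. We show that it loses memory, using growth and coupling of unstable curves in the manner of Chernov and Dolgopyat~\cite{CD} (see~\cite{SYZ} for a non-stationary setting), together with the Markov approximation idea of Bunimovich, Sinai and Chernov~\cite{BSC}.

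\subsection{Preliminaries}

During step $n$, and in particular at time $n$, we use the coordinates
\[
z=(x,y),\qquad x=z_n,\qquad y=(y_1,\dots,y_{d-1})=(z_{n+1},\dots,z_{n+d-1}).
\]
A linear shear of slope $N\sigma$, followed by the relabelling at the end of the step, is the map
\[
M_\sigma(x,y)=\big(y_1+N\sigma x,\ Q(x,y)\big),\qquad Q(x,y)=(y_2,\dots,y_{d-1},x).
\]
Put $L=N^{1/(d-1)}\ge200$ and $|y|_*=\max_iL^{i-1}|y_i|$. Then
\begin{equation}\label{eq:Q}
|y_1|\le|y|_*,\qquad|Q(x,y)|_*\le L^{-1}\max\{|y|_*,\,N|x|\}.
\end{equation}

On $I_k=[\frac k2,\frac{k+1}2]$ the function $\varphi$ coincides with an affine function $\varphi_k$ of slope $\varsigma=(-1)^k$. Let $F_{n,k}\colon\R^d\to\R^d$ be the flow map over step $n$ of the field $N\varphi_k(x)\mathbf e_{n+1}+v$. The variational equation gives
\begin{equation}\label{eq:DF}
\|DF_{n,k}-M_\varsigma\|_{C^q}\le C\delta .
\end{equation}
Define $F_n(z)=F_{n,k}(z)$ for $x\in[\frac k2,\frac{k+1}2)$. This is a map of $\T^d$, in general discontinuous. We write $F_{n\to j}=F_{j-1}\circ\dots\circ F_n$. For a fixed $g$ with $\|g\|_{C^q}\le1$ we put $G_n=g\circ F_{n\to T}$.

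A \emph{piece} is a graph $\{(x,\gamma(x)):x\in I\}$, where $I$ is an interval contained in some $I_k$ and $\gamma$ is Lipschitz with slope $|\gamma'|_*\le1$. Its length is $|I|$, and densities and averages on it are taken with respect to $dx$. A piece is \emph{full} if $I=I_k$, a \emph{segment} if its slope is constant, and \emph{horizontal} if its slope is zero.

\begin{lemma}[One step]\label{l:step}
Let $F=F_{n,k}$. For $|w|_*\le1$ write $DF(z)(1,w)=J\,(1,\hat w)$.
\begin{enumerate}[(i)]
\item We have $N-2\le\varsigma J\le N+2$ and $|\hat w|_*\le\frac12$, and $\hat w$ is within $C\delta$ of its value for $v=0$. For a second pair $(z',w')$,
\[
|\hat w-\hat w'|_*\le\frac{|w-w'|_*}N+C\delta|z-z'|^q,\qquad
\Big|\log\frac J{J'}\Big|\le\frac{2|w-w'|_*}N+C\delta|z-z'|^q .
\]
\item Let $\gamma,\tilde\gamma$ be pieces over $I\subset I_k$ with $|\gamma-\tilde\gamma|_*\le D$. Let $h(x),\tilde h(x)$ be the first coordinates of their images under $F$. Then $|h-\tilde h|\le2D$, and over $h(I)\cap\tilde h(I)$ the image graphs are within $D/2$ of each other.
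\end{enumerate}
\end{lemma}

\begin{proof}
For $v=0$ we have $J=w_1+\varsigma N$ and $\hat w=Q(1,w)/J$. By~\eqref{eq:Q}, $|\hat w|_*\le2/L$, and $w\mapsto\hat w$ has Lipschitz constant at most $3/(LN)$. So (i) follows from~\eqref{eq:DF}. In (ii), $|h-\tilde h|\le D+C\delta D$. If $h(x)=\tilde h(\tilde x)$, then $|x-\tilde x|\le2D/(N-2)$, and so $|\gamma(x)-\tilde\gamma(\tilde x)|_*\le2D$. By~\eqref{eq:Q} the images are within $3D/L+C\delta D$ of each other.
\end{proof}

\subsection{Growth and coupling}

By Lemma~\ref{l:step}, the image of a piece, cut at the folds, is a finite union of pieces. Start with the uniform probability measure on a piece over $I$ at time $n$. After $j$ steps we obtain finitely many pieces, its \emph{descendants}. Each carries a density $\mu$, equal to $|I|^{-1}$ divided by the product of the $j$ factors $|J|$. Let $Z_j$ be the sum of $\sup\mu$ over the descendants.

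\begin{lemma}[Distortion and growth]\label{l:growth}
Suppose that the slope of the initial piece oscillates by at most $E\le2$. Consider two points of one descendant whose $x$-coordinates differ by $\ell$. Their slopes differ by at most $N^{-j}E+C\delta\ell^q$, and their values of $\log\mu$ differ by at most $4E/N+C\delta\ell^q$. In particular $\sup\mu\le1.05\inf\mu$ on each descendant. Moreover,
\begin{equation}\label{eq:Z}
Z_j\le2^{-j}|I|^{-1}+3 .
\end{equation}
\end{lemma}

\begin{proof}
At time $n+i$ the ancestors of the two points are within $C2^{i-j}\ell$ of each other. Their slope difference $e_i$ therefore satisfies $e_{i+1}\le e_i/N+C\delta(2^{i-j}\ell)^q$. This gives the bound on $e_j$ and also $\sum_ie_i\le2E+C\delta\ell^q$. Summing the estimate for $\log(J/J')$ gives the bound on $\log\mu$.

A descendant of length $\ell'$ produces at most $2(N+2)\ell'+2$ pieces in the next step, each with density at most $\sup\mu/(N-2)$. Since $\sum\ell'\sup\mu\le1.05$, we get $Z_{j+1}\le2.2+2Z_j/(N-2)$. Together with $Z_0=|I|^{-1}$ this yields~\eqref{eq:Z}.
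\end{proof}

\begin{lemma}[Coupling]\label{l:coupling}
Let $\gamma,\tilde\gamma$ be pieces over the same interval $I$ at time $n$. Suppose that $|\gamma-\tilde\gamma|_*\le D$ and $|\gamma'(x)-\tilde\gamma'(\tilde x)|_*\le E$ for almost all $x,\tilde x$. Start from the uniform probability measure on each piece. Then the two laws of position and slope after $j$ steps admit a coupling with the following property. Outside an event of probability at most
\begin{equation}\label{eq:loss}
\frac{21D}{N|I|}+\frac{4E}N+C\delta D^q,
\end{equation}
the $x$-coordinates agree, the $y$-coordinates differ by at most $2^{-j}D$, and the slopes differ by at most $2^{-j}E+C\delta(2^{-j}D)^q$.
\end{lemma}

\begin{proof}
We construct inductively pairs of pieces at time $n+i$ that lie over a common interval and are within $D_i=2^{-i}D$ of each other. Given such a pair, we apply its branch of $F_{n+i}$, restrict both images to the intersection of their intervals, and cut at the folds. By Lemma~\ref{l:step}(ii) the new pairs are within $D_{i+1}$, and the restriction removes a length of at most $4D_i$ from the first image. The first members of distinct pairs lie in distinct descendants of $\gamma$. By~\eqref{eq:Z}, $Z_i\le2.5/|I|$. So the total mass removed from the first measure is at most
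\[
\sum_{i\ge0}\frac{4D_iZ_i}{N-2}\le\frac{21D}{N|I|}.
\]

At time $n+j$, match the points of each pair that have the same $x$-coordinate. The ancestors of two matched points satisfy $|x^{i}-\tilde x^{i}|\le(|x^{i+1}-\tilde x^{i+1}|+2D_i)/(N-2)$. By backward induction they are within $CD_i$ of each other at time $n+i$. As in Lemma~\ref{l:growth}, it follows that the final slopes obey the stated bound and that $|\log(\mu/\tilde\mu)|\le4E/N+C\delta D^q$. We couple the common part $\min\{\mu,\tilde\mu\}$ along this matching.
\end{proof}

We use the lemma in two situations. First, taking $j=T-n$ gives
\begin{equation}\label{eq:holonomy}
D\le\eta|I|,\quad E\le\eta\qquad\Longrightarrow\qquad
\frac1{|I|}\Big|\int_I\big(G_n(x,\gamma(x))-G_n(x,\tilde\gamma(x))\big)\,dx\Big|\le C\eta^q .
\end{equation}
Second, consider two full pieces over intervals $I_k$ with even $k$. After integer translations they lie over $I_0$, with $D\le2N/L$ and $E\le2$. In this case~\eqref{eq:loss} is at most $84/L+8/N+C\delta\le\frac12$.

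\subsection{Loss of memory}

\begin{proposition}\label{prop:memory}
For every integer $1\le\tau\le T/2$ there is a number $\bar g_\tau\in[-1,1]$ with the following property. If $0\le n\le T-2\tau$, then the average of $G_n$ over any segment of length at least $2^{-\tau}$ equals $\bar g_\tau+O(e^{-c\sqrt\tau})$.
\end{proposition}

\begin{proof}
Let $l=\lceil\sqrt\tau\,\rceil$ and $r=2^{-l}$. For $z=(x,y)$ and $|w|_*\le1$, consider the segment through $z$ with slope $w$ that lies over the dyadic interval of length $r$ containing $x$. Let $\Phi_n(z,w)$ be the average of $G_n$ over this segment.

Take any segment $S$ over $I$ at time $n$, and let $\log_2(1/|I|)\le j\le T-n$. Let $(z^j,w^j)$ be the position and slope, after $j$ steps, of a uniformly distributed point of $S$. We claim that
\begin{equation}\label{eq:markov}
\frac1{|I|}\int_SG_n\,dx=\mathbb E\,\Phi_{n+j}(z^j,w^j)+O(r^{q^2}).
\end{equation}
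The left-hand side equals $\mathbb E\,G_{n+j}(z^j)$. Since $Z_j\le4$, the end portions of the descendants that do not cover a whole dyadic interval have total mass at most $8r$. Over each remaining dyadic interval, the slope and $\log\mu$ oscillate by $O(r^q)$, by Lemma~\ref{l:growth} with $E=0$. There we compare the descendant with any of its tangent segments, using~\eqref{eq:holonomy} with $\eta=Cr^q$. This proves~\eqref{eq:markov}.

Now take a segment of length $r$. After $l$ steps we have $Z_l\le4$. In the next step, a descendant of length $\ell'$ produces at least $(N-2)\ell'-2$ full pieces with even $k$, each with density at least $\inf\mu/(N+2)$. Also
\[
\sum\frac{\inf\mu}{2(N+2)}\big((N-2)\ell'-2\big)\ge\frac{0.95(N-2)-8}{2(N+2)}\ge0.4 .
\]
After $l+1$ steps, the law therefore dominates $0.4$ times a mixture of uniform probability measures on such full pieces.

Given two segments of length $r$ at time $n$, we apply Lemma~\ref{l:coupling} to these mixtures for another $\lceil2l/q\rceil$ steps. Put $j_0=l+1+\lceil2l/q\rceil$. With probability at least $0.2$, the two coupled points at time $n+j_0$ have the same $x$-coordinate, and their positions and slopes differ by $O(r^2)$. By~\eqref{eq:holonomy}, their values of $\Phi_{n+j_0}$ then differ by $O(r^q)$. Together with~\eqref{eq:markov} this gives
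\[
\osc\Phi_n\le0.8\,\osc\Phi_{n+j_0}+Cr^{q^2}\qquad\text{whenever }n+j_0\le T .
\]
Since $j_0\lesssim\sqrt\tau$ and $|\Phi_n|\le1$, iteration yields $\osc\Phi_{T-\tau}\lesssim e^{-c\sqrt\tau}$. Let $\bar g_\tau$ be any value of $\Phi_{T-\tau}$, and apply~\eqref{eq:markov} with $j=T-\tau-n\ge\tau$.
\end{proof}

\section{Transport across the folds}\label{app:folds}

We now compare the modified dynamics with the true one and prove Theorem~\ref{thm:linear}. Let $\Psi_n$ be the flow map of $u+v$ over step $n$, and let $\Psi_{n\to j}$ denote the compositions. The hypothesis on $\dv v$ implies that their Jacobians lie in $[e^{-1},e]$.

\subsection{Crossing trajectories}

Let $x(t,z)$ be the $x$-coordinate at time $t\in[n,n+1]$ of the true trajectory that starts from $z$ at time $n$. Let $\mathcal C_n$ be the set of $z$ for which this trajectory meets a fold. Since $|\partial_tx|\le\delta$, the set $\mathcal C_n$ lies within distance $\delta$ of the folds. Outside $\mathcal C_n$ we have $\Psi_n=F_n$. Define
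\[
\sigma(z)=\int_n^{n+1}\varphi'(x(t,z))\,dt\in[-1,1],
\]
where $\varphi'$ is the right derivative. By Gronwall's inequality, the difference $\Delta(t)$ of two trajectories satisfies
\begin{equation}\label{eq:chord0}
\Delta(t)=\Delta(n)+N\Big(\int_n^t\psi\,dt'\Big)\Delta_x(n)\,\mathbf e_{n+1}+O(\delta|\Delta(n)|).
\end{equation}
Here $\psi(t)\in[-1,1]$ is the difference quotient of $\varphi$ between the two $x$-coordinates.

In particular, $x(t,\cdot)$ is increasing along every piece. Hence $\mathcal C_n$ meets a piece in at most two intervals, one at each end, and the rest of the piece is again a piece. Near each fold $\varphi$ is either convex or concave. It follows that $\sigma$ is monotone on each of the two intervals, and that for $z,z'$ in the same interval
\begin{equation}\label{eq:chord}
\Psi_nz-\Psi_nz'=M_{\bar\sigma}(z-z')+O(\delta|z-z'|)\quad\text{with $\bar\sigma$ between $\sigma(z)$ and $\sigma(z')$.}
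\end{equation}
By~\eqref{eq:DF}, the same formula holds for each branch of $F_n$, with $\bar\sigma=\pm1$.

For $\Theta\in\{\Psi_n,F_n\}$, let $\mathcal D_n(\Theta)$ be the set of $z\in\mathcal C_n$ such that $F_{n+1\to j}\Theta z$ is within distance $\delta$ of a fold for some $j$ with $n+1\le j\le T$.

\begin{lemma}[Exceptional sets]\label{l:exceptional}
Let $S\subset\R$ be a finite union of intervals of total length $b$. Then
\[
|\mathcal C_n|\lesssim m,\qquad|\{z\in\mathcal C_n:\sigma(z)\in S\}|\lesssim m\,b^{1-1/p},\qquad|\mathcal D_n(\Theta)|\lesssim m\,(T\delta)^{1-1/p}.
\]
\end{lemma}

\begin{proof}
We treat the fold $x=0$. The fold $x=\frac12$ is handled in the same way. For $t\in[n,n+1]$ and $y\in\T^{d-1}$, there is a unique $\xi(t,y)\in[-\delta,\delta]$ such that the trajectory from $(\xi(t,y),y)$ is on the fold at time $t$. Call its position at that time $(0,\zeta(t,y))$. By~\eqref{eq:chord0}, the maps $\xi(t,\cdot)$ and $\zeta(t,\cdot)-\mathrm{id}$ have Lipschitz constant $O(\delta)$. So $\zeta(t,\cdot)$ is a uniformly bi-Lipschitz map of $\T^{d-1}$, and the function
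\[
V(y)=\Big(\int_n^{n+1}|v(t,0,\zeta(t,y))|^p\,dt\Big)^{1/p}
\]
satisfies $\|V\|_{L^p}\lesssim m$.

The time derivative of $x(t,z)$ is the $x$-component of $v$, and the difference quotients of $x(t,z)$ in $x$ are at least $\frac12$. Hence $\xi(\cdot,y)$ is Lipschitz, with $|\partial_t\xi|\le2|v(t,0,\zeta(t,y))|$. For every measurable set of times $E_y$, H\"older's inequality gives
\begin{equation}\label{eq:flux}
\big|\{\xi(t,y):t\in E_y\}\big|\le2|E_y|^{1-1/p}\,V(y).
\end{equation}
Taking $E_y=[n,n+1]$ and integrating in $y$ gives the first bound.

For the second bound, note that for $|x|\le\delta$
\[
\sigma(x,y)=2\,\big|\{t:\xi(t,y)\le x\}\big|-1 .
\]
Thus, for fixed $y$, the set of $x$ with $\sigma(x,y)$ in a given interval of length $b'$ is an interval, and $\xi(\cdot,y)$ spends a time of at most $b'/2$ in its interior. Up to finitely many points, the set $\{x:(x,y)\in\mathcal C_n,\ \sigma\in S\}$ is therefore contained in $\xi(E_y,y)$ for a set $E_y$ with $|E_y|\le b/2$. Now integrate~\eqref{eq:flux} in $y$.

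For the third bound, let $E=\{(t,y):(\xi(t,y),y)\in\mathcal D_n(\Theta)\}$. By~\eqref{eq:flux} and H\"older's inequality in $y$, it suffices to show that $|E|\lesssim T\delta$. Fix $t$ and $y_2,\dots,y_{d-1}$, and consider the curve $y_1\mapsto(\xi(t,y),y)$. By~\eqref{eq:chord0} and~\eqref{eq:DF}, its image under $\Psi_n$, or under either of the two branches of $F_n$ adjacent to the fold, has chords $\big((1,0)+O(\delta)\big)\Delta y_1$. The image of one period is thus covered by four full pieces, on which $dx$ is comparable to $dy_1$. By~\eqref{eq:Z}, the proportion of a full piece that is within $\delta$ of a fold at any given time is at most $2\delta\cdot5$. Summing over the at most $T$ times $j$ and integrating in the remaining variables gives $|E|\lesssim T\delta$.
\end{proof}

\subsection{Recovery of the unstable direction}

A crossing can turn the tangent of a piece into a stable direction. The next lemma shows that this happens only for a small set of values of $\sigma$, and that this set can be chosen independently of the trajectory.

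\begin{lemma}[Tangencies]\label{l:tangency}
Let $k$ be sufficiently large and $8^k\delta$ sufficiently small. There is a finite union of intervals $S_k$, of total length at most $2^{-k}$, with the following property. Let $w$ be the slope at a point of a descendant of a horizontal segment. Let $\sigma\notin S_k$ or $\sigma=\pm1$, and let $\varsigma_1,\dots,\varsigma_k\in\{\pm1\}$. Then the vector $(\mathsf x,\mathsf y)=M_{\varsigma_k}\cdots M_{\varsigma_1}M_\sigma(1,w)$ satisfies
\[
|\mathsf x|\ge2,\qquad|\mathsf y|_*\le\tfrac34|\mathsf x| .
\]
\end{lemma}

\begin{proof}
Fix the signs and put $P=M_{\varsigma_k}\cdots M_{\varsigma_1}$. By Lemma~\ref{l:step} with $v=0$, we have $P(1,0)=J_P(1,w_P)$ with $|J_P|\ge(N-2)^k$ and $|w_P|_*\le\frac12$. For $b\in\R^{d-1}$, define the linear functional $\ell_P(b)$ and the vector $b'$ by
\[
P(-\ell_P(b),b)=(0,b').
\]
Non-zero vectors in the cone $\{|y|_*\le|x|\}$ remain in it. So the successive images $(x^i,y^i)$ of $(-\ell_P(b),b)$ satisfy $|x^i|\le|y^i|_*$. In particular $|\ell_P(b)|\le|b|_*$, and
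\[
N|x^i|\le|x^{i+1}|+|y^i|_*\le|y^{i+1}|_*+|y^i|_* .
\]
By~\eqref{eq:Q} we get $|y^{i+1}|_*\le(|y^{i+1}|_*+|y^i|_*)/L$, and hence $|b'|_*\le|b|_*$.

Take $b=Q(1,w)$, so that $|b|_*\le N/L$. Then
\[
PM_\sigma(1,w)=\chi\,J_P(1,w_P)+(0,b'),\qquad\chi=\chi_P(\sigma,w):=N\sigma+w_1+\ell_P(Q(1,w)).
\]
If $|\chi|\ge\frac128^{-k}$ and $k$ is large, then $|\chi J_P|\ge4N$ and the conclusion holds. For $\sigma=\pm1$ we have $|\chi|\ge N-1-N/L\ge1$, so this case is settled.

Let $\mathcal W$ be the set of slopes obtained from $0$ by at most $k$ steps of the dynamics with $v=0$. It has at most $2^{k+1}$ elements. Apply Lemma~\ref{l:step}(i) to the last $k$ steps of the history of $w$, or to the whole history if it is shorter. This shows that $w$ is within $N^{-k}+C\delta\le\frac148^{-k}$ of some $w^0\in\mathcal W$. Define
\[
S_k=\bigcup_P\ \bigcup_{w^0\in\mathcal W}\{\sigma:|\chi_P(\sigma,w^0)|\le8^{-k}\}.
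\]
The total length of these intervals is at most $2^k\cdot2^{k+1}\cdot2\cdot8^{-k}/N\le2^{-k}$. Since $\chi_P$ has Lipschitz constant at most $2$ in $w$, we have $|\chi_P(\sigma,w)|\ge\frac128^{-k}$ for $\sigma\notin S_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}

We may assume that $T$ is large, since both estimates are trivial for bounded $T$. As $\|v\|_\Sigma\le\delta$, we may also assume $m\le\delta$. Put $\tau=\lfloor T/8\rfloor$, and let $\bar f$ be the function obtained by averaging $f$ over the dyadic cubes of side $2^{-\tau}$. By Lemma~\ref{l:besov},
\begin{equation}\label{eq:average}
\|f-\bar f\|_{L^1}\lesssim e^{-cT}\|f\|_{B^q}.
\end{equation}
Lebesgue measure is a mixture of uniform measures on horizontal segments of length $2^{-\tau}$, and $\bar f$ is constant on each of them. Since $\bar f$ has zero mean, Proposition~\ref{prop:memory} gives, for integers $T/2\le T'\le T$ and every $\tilde g\in C^q$,
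\begin{equation}\label{eq:modified}
\Big|\int\bar f\;\tilde g\circ F_{0\to T'}\Big|\lesssim e^{-c\sqrt T}\|\tilde g\|_{C^q}\|f\|_{L^1}.
\end{equation}
Let $\mathcal B_s$ be the set of initial points whose true trajectory meets a fold for the first time during step $s$. For $z\in\mathcal B_s$ we write $z^s=\Psi_{0\to s}z=F_{0\to s}z\in\mathcal C_s$. By Lemma~\ref{l:exceptional}, $|\mathcal B_s|\lesssim m$. Outside $\bigcup_s\mathcal B_s$ we have $\Psi_{0\to T}=F_{0\to T}$. Together with~\eqref{eq:average} and~\eqref{eq:modified}, this proves~\eqref{eq:lin1}.

We turn to~\eqref{eq:lin2}. By~\eqref{eq:average} it suffices to treat $\bar f$, and we normalise $\|\bar f\|_{L^\infty}\le1$. We may assume $\delta\ge e^{-T^{1/4}}$: increasing $\delta$ to this value changes $T^2m\delta^c$ by $O(T^2e^{-cT^{1/4}})$, which is absorbed by decreasing $c$.

\medskip\noindent\textbf{Step 1: Reduction to a single crossing.}
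Let $T'=T-\lceil c_1\sqrt T\,\rceil$ and
\[
H=\Psi_{T'\to T}\circ F_{0\to T'} .
\]
The function $\tilde g=g\circ\Psi_{T'\to T}$ has $C^q$ norm at most $e^{C(T-T')}$. If $c_1$ is small enough, \eqref{eq:modified} therefore gives $|\int\bar f\,g\circ H|\lesssim e^{-c\sqrt T}$.

Outside $\bigcup_{s<T'}\mathcal B_s$ we have $\Psi_{0\to T}=H$. Let $s<T'$ and $z\in\mathcal B_s$. The maps $\Psi_j$ and $F_j$ agree at distance greater than $\delta$ from the folds. Hence
\begin{align*}
g(\Psi_{0\to T}z)&=G_{s+1}(\Psi_sz^s)&&\text{unless }z^s\in\mathcal D_s(\Psi_s),\\
g(Hz)&=G_{s+1}(F_sz^s)&&\text{unless }z^s\in\mathcal D_s(F_s).
\end{align*}
By Lemma~\ref{l:exceptional}, the exceptions have total measure $O(T^2m\delta^c)$. Put $\tau_s=\lfloor(T-s)/4\rfloor\gtrsim\sqrt T$. It remains to prove that, for each $s<T'$ and both choices $\Theta\in\{\Psi_s,F_s\}$,
\begin{equation}\label{eq:claim}
\Big|\int_{\mathcal B_s}\bar f(z)\big(G_{s+1}(\Theta z^s)-\bar g_{\tau_s}\big)\,dz\Big|\lesssim Tm\,\delta^c+e^{-cT^{1/4}} .
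\end{equation}
Indeed, the constant $\bar g_{\tau_s}$ cancels in the difference of the two choices, and summation over $s$ gives~\eqref{eq:lin2}.

\medskip\noindent\textbf{Step 2: Cutting the crossing set into arcs.}
Let $C_2\ge8$ be a large constant, which dominates the Lipschitz constants of all one-step maps and branches. Let $k$ be the largest integer with $C_2^{k+1}\le\delta^{-1/2}$, and put $r=2^{-\tau_s}$. Then Lemma~\ref{l:tangency} applies, $2^{-k}\lesssim\delta^c$ and $k\lesssim T^{1/4}$. For large $T$ it follows that
\begin{equation}\label{eq:param}
s+1+k\le T-2\tau_s,\qquad C_2^{k+2}r\le\delta .
\end{equation}

Fix one of the initial horizontal segments. Its points that have met no fold before step $s$ form, at time $s$, a family of pieces contained in distinct descendants. This follows by induction from the remarks after~\eqref{eq:chord0}. On each of these pieces, the slope and $\log\mu$ oscillate by $O(\delta)$, by Lemma~\ref{l:growth}. The set $\mathcal C_s$ meets each piece in at most two intervals. We divide these intervals into \emph{arcs} of length $r$ and discard:
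\begin{itemize}
\item the remainders of length less than $r$;
\item the arcs on which $\sigma$ oscillates by more than $\delta$;
\item the arcs contained in $Y=\mathcal D_s(\Theta)\cup\{z\in\mathcal C_s:\sigma(z)\in S_k\}$.
\end{itemize}
Since $\sigma$ is monotone, each interval contains at most $2/\delta$ arcs of the second kind. The first two kinds thus have mass $O(rZ_s/\delta)$. By~\eqref{eq:Z} and $s+\tau_s\ge T/4-1$,
\[
\frac{rZ_s}\delta\le e^{T^{1/4}}\big(2^{\tau-s-\tau_s}+3\cdot2^{-\tau_s}\big)\lesssim e^{-c\sqrt T}.
\]
After integration over the initial segments, the third kind has measure at most $e|Y|$. By Lemma~\ref{l:exceptional} this is $O(Tm\delta^c)$. The discarded part is therefore consistent with~\eqref{eq:claim}.

\medskip\noindent\textbf{Step 3: The remaining arcs equidistribute.}
Each remaining arc contains a point $z^*\notin Y$. The images of $z^*$ at the times $s+1,\dots,s+1+k$ are at distance greater than $\delta$ from the folds. By~\eqref{eq:param}, the images of the arc at these times have diameter at most $\delta$. So the whole arc follows the same branches as $z^*$, with signs $\varsigma_1,\dots,\varsigma_k$, and it is not cut.

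Let $w$ be the slope at some point of the arc. Let $\sigma^*=\sigma(z^*)$ if $\Theta=\Psi_s$, and let $\sigma^*=\pm1$ be the sign of the branch if $\Theta=F_s$. Consider two points of the arc whose $x$-coordinates differ by $\Delta x$. By~\eqref{eq:chord}, \eqref{eq:DF} and the choice of $k$, their images at time $s+1+k$ differ by
\[
\big((\mathsf x,\mathsf y)+O(\delta^{1/2})\big)\Delta x,\qquad(\mathsf x,\mathsf y)=M_{\varsigma_k}\cdots M_{\varsigma_1}M_{\sigma^*}(1,w).
\]
By Lemma~\ref{l:tangency}, the image of the arc is a piece of length at least $r$. Its slope is $\mathsf y/\mathsf x+O(\delta^{1/2})$, and its density is constant up to a factor $1+O(\delta^{1/2})$. We compare this piece with a segment over the same interval, using~\eqref{eq:holonomy} with $\eta=C\delta^{1/2}$. By~\eqref{eq:param}, Proposition~\ref{prop:memory} applies to that segment with $\tau_s$ in place of $\tau$. The mean value of $G_{s+1}\circ\Theta$ on the arc, with respect to its density, is therefore
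\[
\bar g_{\tau_s}+O\big(\delta^{q/2}+e^{-c\sqrt{\tau_s}}\big).
\]
The function $\bar f$ is constant on the initial segment, the arcs have total mass at most $|\mathcal B_s|\lesssim m$, and $\sqrt{\tau_s}\gtrsim T^{1/4}$. This proves~\eqref{eq:claim} and completes the proof of Theorem~\ref{thm:linear}.\qed

\end{document}
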